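\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}

\title{Gabow's conjecture up to logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1976, Gabow asked whether two disjoint bases of a rank-$r$ matroid can trade all their elements one pair at a time, with both sets remaining bases throughout. He proved that the trade can always be broken into blocks of a special form, and his conjecture says that there can be $r$ blocks. The conjecture is known for several classes, including split and regular matroids. For an arbitrary matroid, however, the longest sequence of single exchanges known to exist had length three.

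We prove bounds that hold in every matroid and grow with the rank. We show that Gabow's decomposition can be chosen to have $\Omega(r/(\log r\log\log r))$ blocks, and that almost half of the elements can be traded in blocks of polylogarithmic size. The decomposition is found by a greedy algorithm in polynomial time. We also show that any two disjoint bases admit $\Omega(\log\log r)$ consecutive single exchanges on distinct elements, and $\Omega(\log r)$ if the matroid is representable over a fixed finite field.

The conjecture itself remains open. A lower bound of $(1-o(1))r$ on the number of blocks would already be equivalent to it.
\end{abstract}

\section{Introduction}

Let $M=(S,\cB)$ be a matroid with family of bases $\cB$. By the \textbf{symmetric exchange property}~\cite{brualdi}, for any $A,B\in\cB$ and $a\in A-B$ there is a $b\in B-A$ such that $A-a+b$ and $B-b+a$ are both bases. Greene~\cite{greene} showed that $a$ may be replaced by a subset of any size. Neither statement can simply be iterated. After one exchange, the only partner of an element may be one that has already moved, and it may be that no two untouched elements can be exchanged at all.

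Suppose that $A$ and $B$ are disjoint bases of a matroid of rank $r$. Nothing is lost by assuming disjointness, as common elements can be contracted. For $I\subseteq A$ and $J\subseteq B$, we call $(I,J)$ \textbf{exchangeable} if $(A-I)\cup J$ and $(B-J)\cup I$ are bases. A pair $(I,J)$ of nonempty sets is a \textbf{block} of \textbf{size} $|I|$ if there are bijections $\varphi\colon I\to J$ and $\psi\colon J\to I$ such that
\[
(A-Z)\cup\varphi(Z)\in\cB\ \text{ for all } Z\subseteq I,\qquad (B-Z)\cup\psi(Z)\in\cB\ \text{ for all } Z\subseteq J.
\]
Thus blocks are exchangeable, and the blocks of size one are the symmetric exchanges. A \textbf{block sequence} consists of pairwise disjoint sets $I_1,\dots,I_q\subseteq A$ and $J_1,\dots,J_q\subseteq B$ such that each $(I_i,J_i)$ is a block for the two bases obtained by performing the first $i-1$ exchanges. It is a \textbf{serial exchange} if all of its blocks have size one, and an \textbf{exchange decomposition} if it covers $A\cup B$.

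Gabow~\cite{gabow} proved that an exchange decomposition always exists, and asked whether one can take $q=r$. Wiedemann~\cite{wiedemann} and Cordovil and Moreira~\cite{cordovil} later conjectured that the answer is yes.

\begin{conj}[Gabow]\label{conj:gabow}
Any two disjoint bases $A$ and $B$ of a rank-$r$ matroid have orderings $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ such that $\{b_1,\dots,b_i,a_{i+1},\dots,a_r\}$ and $\{a_1,\dots,a_i,b_{i+1},\dots,b_r\}$ are bases for $i=0,\dots,r$.
\end{conj}

There are two natural ways to measure how close a pair of bases comes to the conjecture. Let $q(A,B)$ be the largest number of blocks in an exchange decomposition, and let $\ell(A,B)$ be the largest length of a serial exchange. Then $\ell(A,B)\le q(A,B)\le r$, and the conjecture holds for $A$ and $B$ if and only if either parameter equals $r$. How large are these parameters in an arbitrary matroid? Do they tend to infinity with the rank?

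\paragraph{Previous work.}

Most results on Conjecture~\ref{conj:gabow} concern special classes. It holds for strongly base orderable matroids and for graphic matroids~\cite{wiedemann,kajitani,cordovil}, and Bonin~\cite{bonin} proved it for sparse paving matroids. B\'erczi and Schwarcz~\cite{split} extended Bonin's result to split matroids. They also bounded the length of monotone exchange sequences in split matroids when some elements are required to stay in place, and their paper is the starting point of ours. B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{regular} settled the case of regular matroids. Each of these proofs depends on a structural description of the class.

Much less is known in general. Greene and Magnanti~\cite{greenemagnanti} and Kotlar and Ziv~\cite{kotlarziv} asked for serial exchanges of a prescribed subset of $A$, and the latter authors proved that they exist for subsets of size two. Kotlar~\cite{kotlar} showed that $\ell(A,B)\ge 3$ whenever $r\geq 3$. McGuinness~\cite{mcguinness} obtained serial exchanges of logarithmic length for \emph{random} bases over finite fields with more than two elements. We are not aware of an earlier lower bound on $q(A,B)$ or $\ell(A,B)$ that holds in all matroids and grows with $r$.

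The two conjectures considered alongside Gabow's in~\cite{split} have since been decided, in opposite directions. Akrami, Liu, Raj and V\'egh~\cite{equitable} proved the equitability conjecture, which is a consequence of Conjecture~\ref{conj:gabow}; see~\cite{weighted} for a weighted version. Larson~\cite{larson} disproved White's conjecture~\cite{white} that any two basis sequences with the same multiset union are joined by symmetric exchanges. His counterexample consists of two basis pairs, and it does not decide Conjecture~\ref{conj:gabow}.

\paragraph{Our results.}

Our main result is that Conjecture~\ref{conj:gabow}, read as a statement about the number of blocks, holds in every matroid up to logarithmic factors:
\[
q(A,B)=\Omega\Big(\frac{r}{\log r\log\log r}\Big).
\]
More precisely, for every $\varepsilon>0$, at least $(1/2-\varepsilon)r$ elements of $A$ can be exchanged in consecutive blocks of size $O(\varepsilon^{-1}\log r\log\log r)$. There is a similar bound when only prescribed subsets of $A$ and $B$ may move. The blocks are found by repeatedly exchanging along a shortest cycle of the exchange digraph, and the constant $1/2$ is best possible for this algorithm.

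Exchanging along shortest cycles is a standard device of matroid intersection~\cite{schrijver}, and the exchange digraph is also the main tool of~\cite{equitable}. Our contribution is to bound the length of these cycles. We observe that a set meeting all cycles of the digraph must span the matroid, and combine this with Seymour's theorem~\cite{seymour} on fractional packings of directed cycles.

Our second result concerns single exchanges. We prove that
\[
\ell(A,B)\ge(1-o(1))\log_3\log r
\]
in every matroid, and that $\ell(A,B)\ge(1/2-o(1))\log_s r$ in matroids representable over $\mathrm{GF}(s)$. Here a greedy choice can fail after one step, and the proof extends a serial exchange by revising one of its earlier elements.

We neither prove nor disprove Conjecture~\ref{conj:gabow}.

\medskip

Section~\ref{sec:pre} fixes notation and recalls Seymour's theorem. Section~\ref{sec:blocks} constructs exchange decompositions with many blocks, and Section~\ref{sec:serial} constructs long serial exchanges.

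\section{Preliminaries}\label{sec:pre}

We use standard matroid terminology, see~\cite{oxley}. We write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X-\{y\}$. The rank function of $M$ is $r_M$, its dual is $M^*$, and $C(B,e)$ is the fundamental circuit of an element $e\notin B$ with respect to a basis $B$. Algorithms access the matroid through an independence oracle. Logarithms are to base $2$ unless indicated otherwise.

From now on, $A$ and $B$ are disjoint bases of a matroid $M$ of rank $r\ge1$. By deleting all other elements, we assume that $S=A\cup B$. Then $A$ and $B$ are also bases of $M^*$, and
\begin{equation}\label{eq:dual}
r_{M^*}(Z)=|Z|-r+r_M(S-Z)\qquad\text{for } Z\subseteq S.
\end{equation}

The \textbf{exchange digraph} $D(A,B)$ is the bipartite digraph on $S$ in which the out-neighbours of $a\in A$ are the elements of $C(B,a)-a$, and the out-neighbours of $b\in B$ are the elements of $C(A,b)-b$. In particular, every element is spanned by its out-neighbours. All cycles are directed, and cycles of length two are allowed; in $D(A,B)$ these are the symmetric exchanges.

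A \textbf{feedback set} of a digraph is a set of vertices that meets every cycle. A \textbf{fractional cycle packing} assigns nonnegative weights to the cycles so that the cycles through any one vertex have total weight at most $1$. Its \textbf{value} is the sum of all the weights. For real $x\ge1$, let
\[
\lambda(x)\coloneqq\log(4x)\log\log(4x).
\]
This function is increasing, and $\lambda(x)\ge2$.

\begin{prop}[Seymour~\cite{seymour}]\label{prop:seymour}
There is an absolute constant $c\ge1$ with the following property. If $\kappa\ge1$ and every fractional cycle packing of a digraph has value at most $\kappa$, then the digraph has a feedback set of size at most $c\kappa\lambda(\kappa)$.
\end{prop}

The letter $c$ denotes this constant throughout.

\section{Exchange decompositions with many blocks}\label{sec:blocks}

The plan is as follows. We always exchange along a shortest cycle among the elements that have not moved yet. The moved elements, together with any feedback set of the remaining digraph, span the matroid. As long as fewer than $r$ elements have moved, the remaining digraph therefore has no small feedback set, and this forces it to contain a short cycle.

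The first lemma is well known, and we include its proof for completeness.

\begin{lem}\label{lem:block}
Let $X\subseteq A$ and $Y\subseteq B$, and let $y_1,x_1,y_2,x_2,\dots,y_t,x_t$ be a shortest cycle in the subgraph of $D(A,B)$ induced by $X\cup Y$, where $x_j\in X$ and $y_j\in Y$. Then $(\{x_1,\dots,x_t\},\{y_1,\dots,y_t\})$ is a block, with $\varphi(x_j)=y_j$ and $\psi(y_{j+1})=x_j$, where indices are taken modulo $t$.
\end{lem}
\begin{proof}
A shortest cycle has no chords. Hence $x_j$ is the only one of $x_1,\dots,x_t$ in $C(A,y_j)$. For $Z\subseteq\{x_1,\dots,x_t\}$, it follows that every element of $Z$ is spanned by $(A-Z)\cup\varphi(Z)$. This set has $r$ elements and spans $A$, so it is a basis. The argument for $\psi$ is the same.
\end{proof}

The next lemma is where we use that the two sets are bases of the \emph{same} matroid.

\begin{lem}\label{lem:span}
Every feedback set of $D(A,B)$ spans $M$. In particular, it has at least $r$ elements.
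\end{lem}
\begin{proof}
Let $Z$ be a feedback set. As $S-Z$ induces an acyclic digraph, we can list its elements as $e_1,\dots,e_n$ so that all out-neighbours of $e_i$ lie in $Z\cup\{e_1,\dots,e_{i-1}\}$. Each element is spanned by its out-neighbours, so $Z$ spans every $e_i$ by induction on $i$.
\end{proof}

\begin{lem}\label{lem:short}
Let $X\subseteq A$ and $Y\subseteq B$ satisfy $\delta\coloneqq|X|+|Y|-r>0$. Then the subgraph of $D(A,B)$ induced by $X\cup Y$ has a cycle with at most $c|X|\lambda(|X|)/\delta$ vertices in $X$.
\end{lem}
\begin{proof}
Since $\delta\le|X|$, the stated bound is at least $1$. We may therefore assume that the induced subgraph has no cycle of length two. Define a digraph $H$ on $X$ by including the arc $xx'$ whenever $D(A,B)$ contains the arcs $xy$ and $yx'$ for some $y\in Y$. By our assumption, $H$ has no loops.

Let $Z$ be a feedback set of $H$. A cycle of $D(A,B)$ inside $(X-Z)\cup Y$ would give a cycle of $H$ that avoids $Z$. Thus $Z\cup(A-X)\cup(B-Y)$ is a feedback set of $D(A,B)$. By Lemma~\ref{lem:span},
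\[
|Z|+(r-|X|)+(r-|Y|)\ge r,
\]
that is, $|Z|\ge\delta$. In particular, $H$ contains a cycle.

Let $g$ be the length of a shortest cycle of $H$. Summing the constraints over all vertices shows that every fractional cycle packing of $H$ has value at most $\kappa\coloneqq|X|/g$. As $1\le\kappa\le|X|$, Proposition~\ref{prop:seymour} gives
\[
\delta\le c\kappa\lambda(\kappa)\le c|X|\lambda(|X|)/g.
\]
Finally, a cycle of length $g$ in $H$ gives a closed walk of length $2g$ in $D(A,B)$ inside $X\cup Y$. This walk contains a cycle with at most $g$ vertices in $X$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be disjoint bases of a rank-$r$ matroid. One can find in polynomial time an exchange decomposition $(I_1,J_1),\dots,(I_q,J_q)$ such that, with $k_i\coloneqq|I_1|+\dots+|I_{i-1}|$,
\begin{equation}\label{eq:main}
|I_i|\le\frac{c\,r\lambda(r)}{r-2k_i}\qquad\text{whenever } k_i<r/2.
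\end{equation}
In particular, $q(A,B)\ge r/(8c\lambda(r))$.
\end{thm}
\begin{proof}
Suppose that the first $i-1$ blocks have been chosen. Let $X\subseteq A$ and $Y\subseteq B$ be the sets of elements that have not moved, so $|X|=|Y|=r-k_i$. The current bases are $A'\coloneqq X\cup(B-Y)$ and $B'\coloneqq Y\cup(A-X)$. If $X$ is empty, we stop.

Otherwise, consider the subgraph of $D(A',B')$ induced by $X\cup Y$. An element of $X$ is not spanned by $B'-Y=A-X$, because $A$ is independent. It therefore has an out-neighbour in $Y$. In the same way, every element of $Y$ has an out-neighbour in $X$. So the subgraph contains a cycle, and we let $(I_i,J_i)$ be the block that Lemma~\ref{lem:block} gives for a shortest one. The process ends with an exchange decomposition after at most $r$ steps. Each step needs $O(r^2)$ oracle calls and one computation of a shortest cycle.

If $k_i<r/2$, we apply Lemma~\ref{lem:short} to the bases $A'$ and $B'$ and the sets $X$ and $Y$. Here $\delta=r-2k_i$ and $|X|\le r$, which proves~\eqref{eq:main}. The blocks with $k_i<r/4$ have size at most $2c\lambda(r)$ each, and together they cover at least $r/4$ elements of $A$. Hence there are at least $r/(8c\lambda(r))$ of them.
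\end{proof}

In the language of Conjecture~\ref{conj:gabow}, the theorem gives the following.

\begin{cor}\label{cor:order}
Any two disjoint bases $A$ and $B$ of a rank-$r$ matroid have orderings $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ such that
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item $\{b_1,\dots,b_i,a_{i+1},\dots,a_r\}$ is a basis for every $i$, \label{it:first}
\item $\{a_1,\dots,a_i,b_{i+1},\dots,b_r\}$ has rank at least $r-1$ for every $i$, and is a basis for at least $r/(8c\lambda(r))$ values of $i$. \label{it:second}
\end{enumerate}
\end{cor}
\begin{proof}
List the blocks of Theorem~\ref{thm:main} one after the other. Inside a block, use the orders $x_1,\dots,x_t$ and $y_1,\dots,y_t$ of Lemma~\ref{lem:block}. Then~\ref{it:first} follows from $\varphi(x_j)=y_j$, and the set in~\ref{it:second} is a basis at the end of each block. Let $B'$ be this basis just before a given block. After $j\geq1$ steps of the block, the set in~\ref{it:second} contains all elements except $y_1$ of the basis $(B'-\{y_2,\dots,y_j\})\cup\psi(\{y_2,\dots,y_j\})$. Its rank is thus at least $r-1$.
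\end{proof}

The same argument applies when only some of the elements are allowed to move.

\begin{cor}\label{cor:prescribed}
Let $X\subseteq A$ and $Y\subseteq B$ satisfy $\delta\coloneqq|X|+|Y|-r>0$, and let $0<\varepsilon<1$. Then there is a block sequence inside $X\cup Y$ that exchanges at least $(1-\varepsilon)\delta/2$ elements of $X$ and has blocks of size at most $c|X|\lambda(|X|)/(\varepsilon\delta)$.
\end{cor}
\begin{proof}
After $k$ pairs have been exchanged, the unused parts of $X$ and $Y$ lie in the two current bases and have total size $r+\delta-2k$. While $k<(1-\varepsilon)\delta/2$, we have $\delta-2k>\varepsilon\delta$, so Lemmas~\ref{lem:block} and~\ref{lem:short} supply the next block.
\end{proof}

With $Y=B$, the corollary says that almost half of any prescribed set $X\subseteq A$ can be exchanged in blocks whose size is polylogarithmic in $|X|$, whatever the rank of the matroid. With $|X|=|Y|=r-f$, it gives monotone progress between two basis pairs that agree on $f$ elements of each basis, provided that $f<r/2$. This is the setting studied for split matroids in~\cite[Section~4]{split}.

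The algorithm of Theorem~\ref{thm:main} cannot guarantee small blocks beyond the halfway point.

\begin{prop}\label{prop:half}
For every $n\ge2$, there are disjoint bases of a matroid of rank $2n-1$ and a serial exchange of length $n-1$, after which the only block among the remaining elements has size $n$.
\end{prop}
\begin{proof}
Let $P_0=\Id_n,P_1,\dots,P_{n-1}$ be permutation matrices such that consecutive ones differ by swapping two columns and $P_{n-1}$ represents an $n$-cycle. Each difference has rank one, say $P_{j-1}-P_j=u_jv_j^\top$. Let $U$ have columns $u_1,\dots,u_{n-1}$, let $V$ have rows $v_1^\top,\dots,v_{n-1}^\top$, and put
\[
G\coloneqq\begin{pmatrix}\Id_{n-1}&V\\ U&\Id_n\end{pmatrix}.
\]
Consider the real matroid represented by $[\,\Id_{2n-1}\mid G\,]$, with $A$ indexing the rows of $G$ and $B$ its columns. A pair $(I,J)$ is exchangeable if and only if the minor of $G$ on $(I,J)$ and its complementary minor are both nonzero.

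For $0\le j\le n-1$, the principal minor on $\{j+1,\dots,n-1\}$ equals $1$. Its complementary minor is $\det(\Id_n-\sum_{i\le j}u_iv_i^\top)=\det P_j\ne0$. So $B$ is a basis, and the indices $n-1,n-2,\dots,1$ give a serial exchange.

Now add sets $I'$ and $J'$ of equal size from the last $n$ indices. Taking a Schur complement, the first minor becomes the minor of $P_{n-1}$ on $(I',J')$. The complementary one is a minor of $\Id_n$, and it is nonzero only if $I'=J'$. If both are nonzero, then $I'$ is invariant under an $n$-cycle, so it is empty or has $n$ elements.
\end{proof}

\section{Long serial exchanges}\label{sec:serial}

Blocks of size one cannot be chosen greedily: for $n=2$, Proposition~\ref{prop:half} gives a serial exchange that is stuck after its first step. We deal with this by keeping a large pool of unused elements of $A$ that behave alike with respect to the exchanges made so far. If a typical element of the pool has no unused partner, then it has a partner in $A$ that has already moved. We show that any typical element can replace this partner throughout the sequence, and that one of these replacements can be extended.

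Let $M_1\coloneqq M$ and $M_2\coloneqq M^*$. For $J\subseteq B$ and $h\in\{1,2\}$, define
\[
N_h^J\coloneqq\big(M_h/(B-J)\big)|A,
\]
and let $\rho_h^J$ be its rank function. This is a matroid of rank $|J|$ on $A$. A pair $(I,J)$ is exchangeable if and only if $(B-J)\cup I$ is a basis of both $M_1$ and $M_2$, that is, if and only if $I$ is a common basis of $N_1^J$ and $N_2^J$. For $b\in B-J$, the matroids $N_h^J$ and $N_h^{J+b}$ differ by the contraction of $b$, so
\begin{equation}\label{eq:lift}
\rho_h^J(Z)\le\rho_h^{J+b}(Z)\le\rho_h^J(Z)+1\qquad\text{for } Z\subseteq A.
\end{equation}

We first show that an exchange with many interchangeable choices for one element can be extended. This is close in spirit to the exchange of two prescribed elements in~\cite{kotlarziv}.

\begin{lem}\label{lem:extend}
Let $J\subseteq B$ and $I'\subseteq A$ with $|J|=k\ge1$ and $|I'|=k-1$. Let $W\subseteq A-I'$ be a set of more than $2k$ elements such that $(I'+a,J)$ is exchangeable for every $a\in W$. Then there are distinct $a,a'\in W$ and an element $b\in B-J$ such that $(I'+a+a',J+b)$ is exchangeable.
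\end{lem}
\begin{proof}
Let $b\in B-J$ and $h\in\{1,2\}$. By~\eqref{eq:lift}, each set $I'+a$ with $a\in W$ is independent in $N_h^{J+b}$. So $N_h^{J+b}/I'$ has rank two and has no loops in $W$. Its parallel classes define a partition $\pi_h(b)$ of $W$, and we are done if some two elements are separated by both $\pi_1(b)$ and $\pi_2(b)$.

Such elements exist if both partitions have at least two classes. Indeed, take $a$ and $a'$ separated by $\pi_1(b)$. If they lie in one class of $\pi_2(b)$, take $a''$ in another class of $\pi_2(b)$; then $\pi_1(b)$ separates $a''$ from $a$ or from $a'$.

We may thus assume that $B-J$ has a partition $B_1\cup B_2$, with possibly empty parts, such that $\pi_h(b)$ has a single class for every $b\in B_h$. Fix $a\in W$. The set $Q\coloneqq(B-J)\cup I'+a$ is a basis of both $M_1$ and $M_2$. For $b\in B_h$ and $a'\in W-a$, the set $Q-b+a'$ is not a basis of $M_h$, so $b$ is not in the fundamental circuit of $a'$ with respect to $Q$ in $M_h$. Hence $Q-B_h$ spans $W$ in $M_h$, which gives
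\[
r_M(W\cup B_2)\le|B_2|+k\qquad\text{and}\qquad r_{M^*}(W\cup B_1)\le|B_1|+k.
\]
By~\eqref{eq:dual}, the second inequality is equivalent to
\[
r_M\big((A-W)\cup B_2\cup J\big)\le r+k-|W|.
\]
The sets $W\cup B_2$ and $(A-W)\cup B_2\cup J$ have intersection $B_2$, and their union contains $A$. Submodularity therefore yields
\[
|B_2|+r\le(|B_2|+k)+(r+k-|W|).
\]
This contradicts $|W|>2k$.
\end{proof}

\begin{thm}\label{thm:serial}
Let $A$ and $B$ be disjoint bases of a matroid $M$, let $X\subseteq A$, and let $\ell\geq 1$ be an integer. There is a serial exchange of length $\ell$ that exchanges $\ell$ elements of $X$ with $\ell$ elements of $B$ if
\begin{enumerate}[label={(\alph*)}]\itemsep0em
\item $|X|\ge(\ell+1)^{2\cdot3^{\ell-1}}$, or \label{it:general}
\item $M$ is representable over $\mathrm{GF}(s)$ and $|X|\ge(\ell+1)^2s^{2\ell-2}$. \label{it:finite}
\end{enumerate}
\end{thm}
\begin{proof}
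We write a serial exchange of length $k$ as $(a_1,b_1),\dots,(a_k,b_k)$. In this proof, we put $I_u\coloneqq\{a_1,\dots,a_u\}$ and $J_u\coloneqq\{b_1,\dots,b_u\}$, so the condition is that $(I_u,J_u)$ is exchangeable for every $u\le k$. Along with the serial exchange, we maintain sets $X\supseteq X_0\supseteq X_1\supseteq\dots\supseteq X_k$ and an integer $\theta\ge1$ satisfying the following conditions.
\begin{enumerate}[label={(P\arabic*)}]\itemsep0em
\item $a_{u+1}\in X_u$ for $0\le u<k$. \label{p1}
\item For $0\le u\le k$ and $h\in\{1,2\}$, every $Z\subseteq X_u$ with $|Z|\ge\theta$ satisfies $\rho_h^{J_u}(Z)=\rho_h^{J_u}(X_u)$. \label{p2}
\end{enumerate}
The sets $X_u$ are allowed to contain elements that have already been used. Note that~\ref{p2} does not involve $a_1,\dots,a_k$, and that it remains true if $\theta$ is increased. For $k=0$, both conditions hold with $\theta=1$ and any $X_0\subseteq X$.

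\begin{cl}\label{cl:step}
Suppose that~\ref{p1} and~\ref{p2} hold and $|X_k|\ge(k+2)^2\theta$. Then there is a serial exchange $(a'_1,b_1),\dots,(a'_k,b_k),(a'_{k+1},b_{k+1})$ with the same elements $b_1,\dots,b_k$ such that $a'_{u+1}\in X_u$ for $0\le u\le k$.
\end{cl}
\begin{proof}
For $h\in\{1,2\}$ and $1\le p\le u\le k$, let $H_h(u,p)$ be the closure of $I_u-a_p$ in $N_h^{J_u}$. This is a hyperplane. For $a\in A-I_k$, the set $I_u-a_p+a$ is a basis of $N_h^{J_u}$ if and only if $a\notin H_h(u,p)$.

Call $H_h(u,p)$ \emph{small} if it does not contain $X_u$. In that case $H_h(u,p)\cap X_u$ has smaller rank than $X_u$ in $N_h^{J_u}$, so it has fewer than $\theta$ elements by~\ref{p2}. Let $W$ be the set of elements of $X_k-I_k$ that lie in no small hyperplane. There are $k(k+1)$ triples $(h,u,p)$, hence
\[
|W|\ge(k+2)^2\theta-k(k+1)\theta-k>2k.
\]

Fix $a^*\in W$, and apply the symmetric exchange property to $a^*$ and the bases $(A-I_k)\cup J_k$ and $(B-J_k)\cup I_k$. If the partner of $a^*$ is an element $b\in B-J_k$, we append $(a^*,b)$ and are done. Otherwise the partner is some $a_p$, and $(I_k-a_p+a^*,J_k)$ is exchangeable. Thus $a^*\notin H_h(k,p)$ for $h=1,2$.

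We show by downward induction that $a^*\notin H_h(u,p)$ for all $u$ with $p\le u\le k$. Suppose that $p\le u<k$ and $a^*\notin H_h(u+1,p)$. Then the set
\[
(I_u-a_p)+a_{u+1}+a^*
\]
has rank $u+1$ in $N_h^{J_{u+1}}$, so by~\eqref{eq:lift} it has rank at least $u$ in $N_h^{J_u}$. As $H_h(u,p)$ has rank $u-1$ in the latter matroid, it misses $a_{u+1}$ or $a^*$. Both elements lie in $X_u$, the first one by~\ref{p1}. Hence $H_h(u,p)$ is small, and $a^*\notin H_h(u,p)$ by the definition of $W$.

In particular, all hyperplanes $H_h(u,p)$ with $p\le u\le k$ are small, so \emph{every} $a\in W$ avoids all of them. This means that replacing $a_p$ by any $a\in W$ gives a serial exchange again. Lemma~\ref{lem:extend}, applied with $I'=I_k-a_p$ and $J=J_k$, now gives distinct $a,a'\in W$ and $b\in B-J_k$ such that $(I_k-a_p+a+a',J_k+b)$ is exchangeable. We replace $a_p$ by $a$ and append $(a',b)$. Both new elements of $A$ lie in $X_k$, and hence in every $X_u$, as required.
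\end{proof}

Put $t\coloneqq(\ell+1)^2$. By Claim~\ref{cl:step}, it suffices to maintain~\ref{p1}, \ref{p2} and $|X_k|\ge t\theta$ for $k=0,\dots,\ell-1$. After each application of the claim with $k\le\ell-2$, we only need to choose $X_{k+1}$ and the new value of $\theta$.

For~\ref{it:general}, we maintain $|X_k|=\theta\, t^{3^{\ell-1-k}}$. For $k=0$ and $\theta=1$, this is possible by the assumption on $|X|$.

\begin{cl}\label{cl:pool}
Suppose that~\ref{p2} holds, $|X_k|=\theta m^3$ for a positive integer $m$, and $b_{k+1}\in B-J_k$. Then there are an integer $\theta'\ge\theta$ and a set $X_{k+1}\subseteq X_k$ with $|X_{k+1}|=\theta'm$ such that~\ref{p2} holds for $u=k+1$ with $\theta'$ in place of $\theta$.
\end{cl}
\begin{proof}
Let $\sigma(Z)\coloneqq\rho_1^{J_{k+1}}(Z)+\rho_2^{J_{k+1}}(Z)$. By~\ref{p2} and~\eqref{eq:lift}, $\sigma$ takes at most three different values on the subsets of $X_k$ of size at least $\theta$. For $j=0,1,2,3$, let $\mu_j$ be the minimum of $\sigma$ over the subsets of $X_k$ of size $\theta m^j$. Then $\mu_0\le\mu_1\le\mu_2\le\mu_3$, so $\mu_j=\mu_{j+1}$ for some $j\le2$.

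Set $\theta'\coloneqq\theta m^j$, and let $X_{k+1}$ be a set attaining $\mu_{j+1}$. Every $Z\subseteq X_{k+1}$ with $|Z|\ge\theta'$ has $\sigma(Z)\ge\mu_j=\sigma(X_{k+1})$. Both rank functions are monotone, so each takes the same value on $Z$ and on $X_{k+1}$.
\end{proof}

Applying Claim~\ref{cl:pool} with $m=t^{3^{\ell-2-k}}$ preserves the required size, and proves~\ref{it:general}.

For~\ref{it:finite}, we keep $\theta=1$ and start from $X_0=X$. Represent each of $M_1$ and $M_2$ over $\mathrm{GF}(s)$ by a matrix whose columns in $B$ form an identity matrix, and index the rows by $B$. Then $N_h^J$ is represented by the rows in $J$ and the columns in $A$ of the $h$-th matrix. Classify the elements of $X_k$ by their two entries in row $b_{k+1}$, and let $X_{k+1}$ be a largest of the $s^2$ classes. Then all elements of $X_u$ have the same column in the representation of $N_h^{J_u}$, so~\ref{p2} holds. Moreover, $|X_k|\ge|X|/s^{2k}\ge t$ for $k\le\ell-1$. This completes the proof.
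\end{proof}

Taking $X=A$ gives the bounds stated in the introduction.

\begin{cor}\label{cor:serial}
Disjoint bases $A$ and $B$ of a rank-$r$ matroid satisfy $\ell(A,B)\ge(1-o(1))\log_3\log r$. If the matroid is representable over $\mathrm{GF}(s)$ for a fixed $s$, then $\ell(A,B)\ge(1/2-o(1))\log_s r$.
\end{cor}

\section{Conclusion}

We showed that Gabow's exchange decomposition can be chosen with $r^{1-o(1)}$ blocks in every matroid, and that serial exchanges of any fixed length exist once the rank is large enough. The first result is close to the limit of what can be proved without settling Conjecture~\ref{conj:gabow}. Suppose that the conjecture fails for two bases of a matroid of rank $r_0$, and take the direct sum of $m$ copies of this example. An exchange decomposition of the sum restricts to one in each copy, and each block meets at least one copy. It therefore has at most $m(r_0-1)=(1-1/r_0)r$ blocks. Thus a bound $q(A,B)\ge(1-o(1))r$ for all matroids is equivalent to the conjecture.

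Three questions lie between our results and the conjecture. Is $q(A,B)$ always linear in $r$? Is $\ell(A,B)$ always at least a fixed positive power of $r$? Is there always an exchange decomposition in which \emph{every} block has size $o(r)$? By Proposition~\ref{prop:half}, a positive answer to the last question would require choosing the early blocks with the later ones in mind.

\end{document}
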